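\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{table}{section}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}

\title{Packing Element-Disjoint Steiner Forests\\ in Minor-Closed Families and in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the packing of \emph{element-disjoint} Steiner forests. We are given an undirected graph $G$ and disjoint groups of terminals $T_1,\dots,T_m$, each of which is $k$-element-connected. We seek many forests, each connecting every group, such that no two share an edge or a non-terminal. Chekuri and Korula found $\Omega(k)$ such forests in graphs of bounded genus or bounded treewidth, and conjectured that this holds in every proper minor-closed family. We prove their conjecture. The bound holds more generally when a topological minor is excluded, and this condition characterizes the subgraph-closed families that have a linear bound. We also settle their question about general graphs: there are $\Omega(k/\log |T|)$ forests, where $T=\bigcup_i T_i$. This is tight, and improves on their bound of $\Omega(k/(\log|T|\log m))$. The proof of the conjecture adapts the counting argument that Chekuri, Ene and Vakilian used to analyze a primal-dual algorithm for node-weighted network design.
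\end{abstract}

\section{Introduction}

A recurring theme in combinatorial optimization is that a highly connected graph contains many disjoint connected subgraphs. Menger's theorem is the first example. Another is the theorem of Tutte and Nash-Williams that every $2k$-edge-connected graph has $k$ edge-disjoint spanning trees. This paper is about the Steiner version of the question. Let $G=(V,E)$ be an undirected graph and let $T_1,\dots,T_m\subseteq V$ be disjoint \emph{groups}. A \emph{Steiner forest} is a forest in $G$ in which each group lies within one component. When $m=1$ we speak of a \emph{Steiner tree}. A packing of Steiner forests provides independent ways of serving all groups at once, which can be used for throughput or for fault tolerance. For edge-disjoint packings the answer is known up to a constant factor: if every group is $k$-edge-connected, then there are $\Omega(k)$ edge-disjoint Steiner forests \cite{Lau05,Zeng26}.

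\medskip\noindent{\bf Element connectivity:}
The problem changes when intermediate vertices also have limited capacity. Call the vertices of $T=\bigcup_i T_i$ \emph{terminals}, and call the edges and the non-terminals \emph{elements}. Subgraphs are \emph{element-disjoint} if no two of them share an element; they may share terminals. A group is \emph{$k$-element-connected} if any two of its vertices are joined by $k$ element-disjoint paths. The largest $k$ for which all groups have this property is an upper bound on the size of an element-disjoint packing. We ask how close to this bound one can get.

For Steiner trees, Cheriyan and Salavatipour \cite{CS07} obtained a packing of size $\Omega(k/\log|T|)$, and the logarithmic loss is necessary. Aazami, Cheriyan and Jampani \cite{ACJ12} showed that the loss is only a constant in graphs that exclude a fixed minor. Chekuri and Korula \cite{CK14} began the study of Steiner forests. They obtained $\Omega(k/(\log|T|\log m))$ forests in general graphs, and $\Omega(k)$ forests in graphs of bounded genus or bounded treewidth. They conjectured that $\Omega(k)$ forests exist in every proper minor-closed family. They also asked whether the factor $\log m$ can be removed in general graphs. To our knowledge both questions have remained open. Table~\ref{tab} compares these bounds with ours.

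\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\resizebox{\textwidth}{!}{%
\begin{tabular}{llll}
\toprule
 & {\bf Trees} & {\bf Forests, earlier work} & {\bf Forests, this paper}\\
\midrule
General graphs & $\Omega(k/\log|T|)$ \cite{CS07} & $\Omega(k/(\log|T|\log m))$ \cite{CK14} & $\Omega(k/\log|T|)$\\
Bounded genus or treewidth & $\Omega(k)$ \cite{ACJ12,CK14} & $\Omega(k)$ \cite{CK14} & $\Omega(k)$\\
Excluded minor & $\Omega(k)$ \cite{ACJ12} & -- & $\Omega(k)$\\
Excluded topological minor & -- & -- & $\Omega(k)$\\
\bottomrule
\end{tabular}}
\caption{Sizes of element-disjoint packings when all groups are $k$-element-connected. A dash means that we know of no earlier bound beyond the one for general graphs.}
\label{tab}
\end{table}

\subsection{Our Results}

We answer both questions affirmatively. In the statements below all groups are $k$-element-connected, and logarithms are to base $2$. Our main result proves the conjecture.

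\begin{theorem}\label{thm:minor}
Let $c\ge2$, and suppose that every simple minor $K$ of $G$ has at most $c|V(K)|$ edges. Then $G$ has $\Omega(k/c)$ element-disjoint Steiner forests, and they can be found in polynomial time. In particular, there are $\Omega(k/(h\sqrt{\log h}))$ such forests if $G$ has no $K_h$ minor.
\end{theorem}

The same algorithm works under a weaker hypothesis.

\begin{theorem}\label{thm:top}
If $G$ contains no subdivision of $K_h$, then $\Omega(k/h^3)$ element-disjoint Steiner forests can be found in polynomial time.
\end{theorem}

Together with a standard example, this determines the subgraph-closed families in which the loss is constant.

\begin{corollary}\label{cor:dich}
Let $\mG$ be a family of graphs closed under taking subgraphs. If $\mG$ excludes some graph as a topological minor, then every instance on a graph of $\mG$ has $\Omega(k)$ element-disjoint Steiner forests, with a constant depending only on $\mG$. Otherwise, for every $k$, some graph of $\mG$ has a $k$-element-connected group that does not admit two element-disjoint Steiner trees.
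\end{corollary}

For general graphs we obtain the optimal order of magnitude.

\begin{theorem}\label{thm:general}
Every instance with $|T|\ge2$ has $\lfloor k/(40\log|T|)\rfloor$ element-disjoint Steiner forests. They can be found by a randomized algorithm in expected polynomial time.
\end{theorem}

It follows that the problem of packing a maximum number of element-disjoint Steiner forests has an $O(1)$-approximation in every proper minor-closed family, and an $O(\log|T|)$-approximation in general.

\subsection{Overview of Technical Ideas and Contribution}

Forests are harder than trees because one group may depend on the terminals of another. Even after a group has been connected, its terminals must remain available as junctions through which many paths can pass. In the plane, Chekuri and Korula replace such a junction by a grid of non-terminals. In a general minor-closed family this replacement can create the excluded minor.

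We leave the junctions in place and reduce the problem to edge-disjoint packing. Suppose that a subgraph keeps every group $\Omega(k)$-edge-connected while every non-terminal has degree at most three. Two edge-disjoint forests cannot both pass through such a vertex, so the edge-disjoint packing theorem finishes the proof. We find this subgraph in two steps.

The first step produces a fractional subgraph in which each non-terminal has degree at most $1/4$. Here we use the counting argument of Chekuri, Ene and Vakilian \cite{CEV19}, which extends that of Demaine, Hajiaghayi and Klein \cite{DHK14}. At each moment of a primal-dual algorithm, they contract the connected sets whose duals are growing and consider the bipartite minor formed by these sets and certain of their neighbors. They show that there are few such neighbors, and conclude from sparsity that there are few incidences. We use the inequality in the opposite direction. Element connectivity supplies $k$ incidences for each set, so sparsity forces $\Omega(k)$ \emph{distinct} neighbors per set. The dual growth can therefore be spread over many non-terminals. To avoid charging one non-terminal for too long, we count only the sets that will stay active until the current time has doubled.

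The second step rounds the fractional subgraph by the iterative relaxation method of Lau, Naor, Salavatipour and Singh \cite{LNSS09}, which builds on Jain's work \cite{Jain01}. Their counting argument finds a constrained vertex with at most four edges, and four would allow two forests to meet. We show that three can be achieved in our setting, where the graph is bipartite and all fractional values are small.

For general graphs we follow the outline of \cite{CK14}: find a set of terminals with a small boundary, connect it internally in every forest, and remove it. The new ingredient is a connectivity threshold that depends on the relative size of a cut, in the spirit of Seymour's region growing \cite{Sey95}. We analyze a random coloring of the resulting set with a hierarchy of partitions similar to the strength decomposition of Bencz\'ur and Karger \cite{BK15}.

\medskip\noindent{\bf Other related work:}
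Kriesell \cite{Kri03} conjectured that a $2k$-edge-connected group always admits $k$ edge-disjoint Steiner trees. Lau \cite{Lau07} proved the first linear bound; see \cite{DMP16} for a later improvement. Chekuri and Shepherd \cite{CSh09} packed edge-disjoint Steiner forests in Eulerian graphs. C\u{a}linescu, Chekuri and Vondr\'ak \cite{CCV09} extended the random coloring method of \cite{CS07} to bases of polymatroids. The paper \cite{CEV19} concerns the minimum weight of a single subgraph and does not address packing.

\medskip\noindent{\bf Organization:}
Section~\ref{sec:prelim} fixes notation and states the known results that we use. Section~\ref{sec:reduce} gives the reduction to edge-disjoint packing. It derives Theorems~\ref{thm:minor} and~\ref{thm:top} from two statements that are proved in Section~\ref{sec:pd}. Section~\ref{sec:general} treats general graphs and the lower bound. Section~\ref{sec:concl} lists some open problems.

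\section{Preliminaries}\label{sec:prelim}

Graphs may have parallel edges, and a group may consist of a single vertex. We call terminals \emph{black} and non-terminals \emph{white}, and write $W$ for the set of white vertices. For $S\subseteq V$ and $F\subseteq E$, let $\delta_F(S)$ be the set of edges of $F$ with exactly one end in $S$. We omit $F$ when it is clear. A set $S$ \emph{separates} a group if it contains some but not all of its vertices.

We subdivide every edge between two black vertices with a new white vertex. Every edge then has a white end, so subgraphs are element-disjoint exactly when they share no white vertex. By Menger's theorem, two terminals are joined by $k$ element-disjoint paths if and only if no set of fewer than $k$ white vertices disconnects them.

In Sections~\ref{sec:reduce} and~\ref{sec:pd} we also subdivide every edge between two white vertices with a new black vertex, which forms a group by itself. We call the result the \emph{bipartite form} of the instance. Neither operation changes the element connectivity of the original terminals. A packing in the subdivided graph gives a packing of the same size in the original graph, after deleting any new vertices that are leaves or isolated.

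The following is the only property of the graph family that we need.

\begin{definition}[Sparse Instance]
An instance in bipartite form is \emph{$\sigma$-sparse} if, for every $X\subseteq W$ and every integer $k\ge\sigma$, at most $\sigma|X|/k$ components of $G-X$ have $k$ or more neighbors in $X$.
\end{definition}

\begin{theorem}[Edge-disjoint packing \cite{Lau05,Zeng26}]\label{thm:lau}
There is an absolute integer constant $Q$ with the following property. If every group is $Qq$-edge-connected in a multigraph, then the multigraph has $q$ edge-disjoint Steiner forests, and they can be found in polynomial time.
\end{theorem}

The theorem is due to Lau. Zeng \cite{Zeng26} identified a gap in its proof and repaired it, with $Q=36$. The value of $Q$ plays no role in our arguments.

\begin{theorem}[Density bounds]\label{thm:density}
A simple $n$-vertex graph with no $K_h$ minor has $O(h\sqrt{\log h})\cdot n$ edges \cite{Kos84,Tho84}. A simple $n$-vertex graph with no subdivision of $K_h$ has at most $c_h n$ edges, where $1\le c_h=O(h^2)$ \cite{BT98,KS96}.
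\end{theorem}

\begin{lemma}[Reduction lemma \cite{CK14}]\label{lem:reduction}
Let $e$ be an edge between two white vertices. Either deleting $e$, or contracting $e$ to a white vertex, preserves the element connectivity of every pair of terminals.
\end{lemma}

The correct choice can be found by maximum flow computations. Finally, we use the uncrossing lemma for cut constraints in the following form.

\begin{lemma}[Jain \cite{Jain01}]\label{lem:uncross}
Let $r$ be a positive integer. Let $f(S)=r$ if $S$ separates a group, and $f(S)=0$ otherwise. Let $F,E'\subseteq E$ be disjoint, and put $g(S)=f(S)-|\delta_F(S)|$. Suppose that $x\in\mathbb{R}_{>0}^{E'}$ satisfies $x(\delta_{E'}(S))\ge g(S)$ for all $S$, and call $S$ \emph{tight} if equality holds. Then there is a laminar family $\mL$ of tight sets such that the incidence vectors of the cuts $\delta_{E'}(S)$, $S\in\mL$, are linearly independent and span those of all tight sets.
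\end{lemma}

\section{Reduction to Edge-Disjoint Packing}\label{sec:reduce}

The instance in this section is in bipartite form. Our aim is the following structural result.

\begin{theorem}\label{thm:cubic}
Suppose that the instance is $\sigma$-sparse and that every group is $k$-element-connected. One can find in polynomial time a subgraph $H$ in which every white vertex has degree at most $3$ and every group is $\lfloor k/(64\sigma)\rfloor$-edge-connected.
\end{theorem}

\subsection{An LP Relaxation}

Let $r=\lfloor k/(64\sigma)\rfloor$. We may assume $r\ge1$, so that $k\ge\sigma$. Define $f$ as in Lemma~\ref{lem:uncross}.

The algorithm maintains a set $F$ of accepted edges, a set $D\subseteq W$ of undecided white vertices, and a set $E'$ of undecided edges. The white end of each edge of $E'$ is in $D$, and the white end of each edge of $F$ is not. We work with the following system in the variables $x\in\mathbb{R}^{E'}$.
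\begin{align*}
\mathrm{LP}(F,D,E'):\qquad x(\delta_{E'}(S))&\ge f(S)-|\delta_F(S)| && \forall S\subseteq V\\
x(\delta_{E'}(w))&\le 1/4 && \forall w\in D\\
x_e&\ge0 && \forall e\in E'
\end{align*}
The cut constraints can be separated by minimum cut computations. Hence an extreme point can be found in polynomial time whenever the system is feasible. Feasibility at the start comes from the next theorem, which we prove in Section~\ref{sec:pd}.

\begin{theorem}\label{thm:light}
Suppose that the instance is $\sigma$-sparse and that every group is $k$-element-connected, where $k\ge\sigma$. For every $y\in\mathbb{R}_{\ge0}^W$ there is a Steiner forest $J$ with
\[
\sum_{w\in W}y_w\deg_J(w)\le\frac{16\sigma}{k}\sum_{w\in W}y_w.
\]
\end{theorem}

\begin{lemma}\label{lem:feasible}
$\mathrm{LP}(\emptyset,W,E)$ is feasible.
\end{lemma}
\begin{proof}
Consider the zero-sum game in which one player chooses a Steiner forest $J$, the other chooses $w\in W$, and the first pays $\deg_J(w)$. By Theorem~\ref{thm:light} and the minimax theorem, there is a distribution on Steiner forests with $\E[\deg_J(w)]\le16\sigma/k$ for every $w$. Set $x_e=r\cdot\Pr[e\in J]$. Every Steiner forest has an edge leaving each set that separates a group, so the cut constraints hold. Moreover $x(\delta(w))\le16\sigma r/k\le1/4$.
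\end{proof}

\subsection{Rounding to Degree Three}

\noindent{\bf The algorithm.} Start with $F=\emptyset$, $D=W$ and $E'=E$. While $D\ne\emptyset$, do the following.
\begin{enumerate}
\item Find an extreme point $x$ of $\mathrm{LP}(F,D,E')$, and delete from $E'$ all edges with $x_e=0$.
\item Choose $w\in D$ that is incident to at most three edges of $E'$. Move these edges from $E'$ to $F$, and remove $w$ from $D$.
\end{enumerate}

\begin{lemma}\label{lem:three}
The vertex required in Step 2 exists.
\end{lemma}
\begin{proof}
After Step 1, $x$ is an extreme point with $0<x_e\le1/4$ for all $e\in E'$. Let $\mL$ be given by Lemma~\ref{lem:uncross}. The tight constraints have rank $|E'|$, so
\[
|E'|\le|\mL|+|D|.
\]
For $S\in\mL$ the value $x(\delta_{E'}(S))$ is an integer. It is positive, since the incidence vector of this cut is nonzero. We will show that
\begin{equation}\label{eq:tokens}
|\mL|<|D|+|E'|/2.
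\end{equation}
The two inequalities give $|E'|<4|D|$. Each edge of $E'$ has exactly one end in $D$, so the lemma follows.

If $\mL$ is empty then \eqref{eq:tokens} is clear. Otherwise, place one token on each vertex of $D$, and half a token on the black end of each edge of $E'$. The total is $|D|+|E'|/2$. Give the tokens on a vertex to the smallest member of $\mL$ that contains it, if there is one. View $\mL$ as a rooted forest under inclusion.

\emph{A leaf $S$ receives at least two tokens.} Suppose that $S$ contains $a$ vertices of $D$ and $b$ black ends of edges of $E'$. Each of these contributes at most $1/4$ to $x(\delta_{E'}(S))\ge1$. Thus $a+b\ge4$, and $a+b/2\ge2$.

\emph{A set $S$ with exactly one child $R$ receives at least one token.} By linear independence, $\delta_{E'}(S)\ne\delta_{E'}(R)$. So $S\setminus R$ contains an end of an edge of $E'$. If it contains a white end, then $S$ receives a full token. Suppose that it contains only black ends. If there were just one, belonging to an edge $e$, then
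\[
x(\delta_{E'}(S))-x(\delta_{E'}(R))=\pm x_e,
\]
which is not an integer. So there are at least two, and again $S$ receives a full token.

A nonempty rooted forest has more leaves than nodes with two or more children. Hence the number of tokens exceeds $|\mL|$, which proves \eqref{eq:tokens}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The first system is feasible by Lemma~\ref{lem:feasible}. An accepted edge contributes $1\ge x_e$ to each cut that contains it, so the restriction of $x$ is feasible in the next iteration. By Lemma~\ref{lem:three} the algorithm stops after $|W|$ iterations. At that point $E'=\emptyset$, and feasibility says that $|\delta_F(S)|\ge f(S)$ for all $S$. Each white vertex is incident to at most three edges of $F$. Take $H=(V,F)$.
\end{proof}

\subsection{Obtaining the Packing}

We verify in Section~\ref{sec:sparse} that the families of interest are sparse.

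\begin{lemma}\label{lem:sparse}
Under the hypothesis of Theorem~\ref{thm:minor}, the bipartite form is $2c$-sparse. If $G$ contains no subdivision of $K_h$, where $h\ge4$, then the bipartite form is $8hc_h$-sparse.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:minor} and~\ref{thm:top}]
In Theorem~\ref{thm:top} we may assume $h\ge4$. Let $\sigma$ be given by Lemma~\ref{lem:sparse}, and let $H$ be given by Theorem~\ref{thm:cubic}. Theorem~\ref{thm:lau} yields $\lfloor k/(64Q\sigma)\rfloor$ edge-disjoint Steiner forests in $H$.

From each forest, repeatedly delete white vertices of degree at most one. A white vertex that remains in a forest uses at least two of its at most three edges in $H$. It therefore belongs to no other forest, and the forests are element-disjoint. If the floor is zero, we output any one Steiner forest. The stated bounds now follow from Theorem~\ref{thm:density}.
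\end{proof}

\section{Steiner Forests with Small Weighted Degree}\label{sec:pd}

In this section we prove Theorem~\ref{thm:light} and Lemma~\ref{lem:sparse}.

\subsection{The Primal-Dual Algorithm}

Fix $y\ge0$, and give each edge the cost $y_w$, where $w$ is its white end. The cost of a forest $J$ is then $\sum_w y_w\deg_J(w)$. We run the primal-dual Steiner forest algorithm of \cite{AKR95,GW95}, which we describe as a process in continuous time.

The vertices are partitioned into \emph{clusters}, which are initially singletons. A cluster is \emph{active} if it separates a group. An edge whose ends lie in different clusters accumulates load, at a rate equal to the number of active clusters among those two. When the load reaches the cost of the edge, the edge is selected and the two clusters merge. The process ends when no cluster is active, and unnecessary edges are then deleted. By the clusters at time $t$ we mean those present after all merges at time $t$.

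Let $a(t)$ be the number of active clusters at time $t$. The total dual value is $\int_0^\infty a(t)\,dt$, and the standard guarantee reads as follows.

\begin{theorem}[\cite{AKR95,GW95}]\label{thm:gw}
The algorithm returns a Steiner forest of cost at most $2\int_0^\infty a(t)\,dt$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:light}}

Let $\tau_i$ be the first time at which $T_i$ is contained in one cluster. A cluster is active at time $t$ exactly when it meets a group $T_i$ with $\tau_i>t$.

\begin{definition}[Durable Cluster]
A cluster at time $t$ is \emph{durable} if it meets a group $T_i$ with $\tau_i>2t$. Let $b(t)$ be the number of durable clusters at time $t$. Let $X_t$ be the set of white ends of the edges that leave these clusters.
\end{definition}

A vertex of $X_t$ may lie inside or outside a durable cluster. The proof consists of three estimates.

\begin{lemma}\label{lem:durable}
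$\int_0^\infty a(t)\,dt\le2\int_0^\infty b(t)\,dt$.
\end{lemma}
\begin{proof}
Each cluster that is active at time $2t$ contains a terminal of a group with $\tau_i>2t$. The cluster of that terminal at time $t$ is durable. Clusters only merge, so different clusters at time $2t$ give different clusters at time $t$. Thus $a(2t)\le b(t)$, and we integrate.
\end{proof}

\begin{lemma}\label{lem:count}
For every $t\ge0$ we have $b(t)\le\sigma|X_t|/k$.
\end{lemma}
\begin{proof}
Let $C$ be a durable cluster. Choose a terminal $s\in C$ whose group has a vertex $s'\notin C$, and let $K$ be the component of $G-X_t$ that contains $s$. Every edge leaving $C$ has an end in $X_t$, so $K\subseteq C$. The neighbors of $K$ lie in $X_t$ and disconnect $s$ from $s'$. Hence there are at least $k$ of them. Different durable clusters give different components, and the bound follows from $\sigma$-sparsity.
\end{proof}

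\begin{lemma}\label{lem:time}
For every $w\in W$, the set $\{t: w\in X_t\}$ has measure at most $4y_w$.
\end{lemma}
\begin{proof}
Suppose that $w\in X_t$ for some $t\ge2y_w$. Let $e$ be an edge at $w$ that leaves a durable cluster $C$ at time $t$. The cluster containing $C$ is active throughout $[t,2t]$, and hence throughout $[t,t+2y_w]$.

The edge $e$ gains load at rate at least one for as long as it leaves that cluster. So both of its ends, and in particular $w$, belong to the cluster by time $t+y_w$. From then until time $t+2y_w$, every edge at $w$ that leaves the cluster gains load at rate at least one. Thus by time $t+2y_w$ all neighbors of $w$ are in the same cluster as $w$. It follows that $w\notin X_{t'}$ for all $t'>t+2y_w$.

The times in question therefore lie in the union of $[0,2y_w]$ and one further interval of length $2y_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
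Let $J$ be the forest returned by the algorithm. By Theorem~\ref{thm:gw} and the three lemmas,
\[
\sum_w y_w\deg_J(w)\le4\int_0^\infty b(t)\,dt
\le\frac{4\sigma}{k}\int_0^\infty|X_t|\,dt
\le\frac{16\sigma}{k}\sum_w y_w. \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sparse}}\label{sec:sparse}

Let $G'$ be the bipartite form of $G$. Fix $X\subseteq W$ and $k\ge\sigma$. Let $K_1,\dots,K_b$ be the components of $G'-X$ that have at least $k$ neighbors in $X$.

\medskip\noindent{\bf Excluded minors.}
Here $\sigma=2c$. A simple minor of $G'$ either has a vertex of degree at most two or is a minor of $G$. Since $c\ge2$, induction on the number of vertices shows that every simple minor $K$ of $G'$ has at most $c|V(K)|$ edges.

As in \cite{DHK14,CEV19}, contract each $K_i$ to a vertex, and keep one edge between this vertex and each of its neighbors in $X$. The resulting bipartite minor has $b+|X|$ vertices and at least $kb$ edges. Hence $kb\le c(b+|X|)$. Since $c\le k/2$, we get $b\le2c|X|/k$.

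\medskip\noindent{\bf Excluded topological minors.}
Here $\sigma=8hc_h$. Since $h\ge4$, the graph $G'$ contains no subdivision of $K_h$ either. Form $X'$ by keeping each vertex of $X$ independently with probability $4h/k\le1$. Call $K_i$ \emph{rich} if it has at least $h$ neighbors in $X'$. Among $k$ fixed neighbors of $K_i$, the number kept has mean $4h$ and variance at most $4h$. By Chebyshev's inequality, $K_i$ is rich with probability at least $1-4/(9h)\ge1/2$.

We build a simple graph $M$ on the vertex set $X'$, starting with no edges. For each rich $K_i$ in turn, we add an edge between two of its neighbors that are not yet adjacent in $M$. We represent this edge by a path in $G'$ whose interior lies in $K_i$. These paths are internally disjoint, so at every stage $G'$ contains a subdivision of $M$. Consequently $M$ contains no subdivision of $K_h$. In particular it has no clique of size $h$, and the required pair of neighbors always exists.

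The number of rich components thus equals $|E(M)|$, which is at most $c_h|X'|$. Taking expectations gives $b/2\le4hc_h|X|/k$, as required. \qed

\section{Packing in General Graphs}\label{sec:general}

In this section we prove Theorem~\ref{thm:general} and Corollary~\ref{cor:dich}. Edges between white vertices are now allowed, but every edge still has a white end.

A \emph{good $q$-coloring} assigns one of $q$ colors to each white vertex so that, for every color, each group lies in one component of the subgraph induced by $T$ and the vertices of that color. Spanning forests of these $q$ subgraphs form an element-disjoint packing. Fix $q\ge1$ and put $\alpha=40q$.

\subsection{Coloring a Hypergraph with No Weak Set}

Consider a hypergraph on a vertex set $S$, possibly with repeated hyperedges. For $Y\subseteq S$, let $d_S(Y)$ be the number of hyperedges that meet both $Y$ and $S\setminus Y$.

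\begin{definition}[Weak Set]
A set $Y\subseteq S$ is \emph{weak} if $0<|Y|\le|S|/2$ and $d_S(Y)<\alpha\log(|S|/|Y|)$.
\end{definition}

\begin{lemma}\label{lem:hyper}
In expected polynomial time one can find either a weak set, or a partition of the hyperedges into $q$ classes each of which forms a connected hypergraph on $S$.
\end{lemma}

We need the following sampling bound. It is a variant of those in \cite{CS07,CCV09}, and we include a proof.

\begin{lemma}\label{lem:sample}
Consider a hypergraph on $p$ vertices in which at least $\lambda$ hyperedges cross every nonempty proper subset. Keep each hyperedge independently with probability $\rho$. The result is disconnected with probability at most $p\,e^{-\rho\lambda/2}$.
\end{lemma}
\begin{proof}
Let each hyperedge arrive at an independent exponential time of rate one. It arrives by time $\rho$ with probability $1-e^{-\rho}\le\rho$, so it suffices to consider the hypergraph present at that time.

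Let $N_t$ be the number of components at time $t$. A hyperedge that meets $\nu\ge2$ components has not yet arrived, and its arrival would decrease $N_t$ by $\nu-1\ge\nu/2$. If $N_t\ge2$, then the sum of $\nu$ over these hyperedges is at least $\lambda N_t$. Therefore
\[
\frac{d}{dt}\E[N_t-1]\le-\frac{\lambda}{2}\,\E[N_t-1].
\]
Hence $\Pr[N_\rho\ge2]\le\E[N_\rho-1]\le p\,e^{-\rho\lambda/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hyper}]
The case $|S|=1$ is trivial. If some cut has fewer than $\alpha$ hyperedges, then its smaller side is weak and we return it. Assume that there is no such cut.

\emph{The hierarchy.} Put $\lambda_j=2^j\alpha$ and $\mP_0=\{S\}$. For $j\ge1$, obtain $\mP_j$ from $\mP_{j-1}$ by repeating the following step for as long as possible. If a part can be divided into two nonempty sets such that fewer than $\lambda_j$ hyperedges meet both, then divide it. Here a hyperedge counts even if it also has vertices outside the part. Each step is a minimum cut computation.

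For every $j\ge0$, any division of a part of $\mP_j$ is crossed by at least $\lambda_j$ hyperedges. We stop at the first partition that consists of singletons, which happens at the latest when $\lambda_j$ exceeds the number of hyperedges. If any part of any $\mP_j$ is weak, we return it. Assume that none is.

\emph{The number of parts.} Let $p_j=|\mP_j|$, and let $\nu_j(e)$ be the number of parts of $\mP_j$ that the nonempty hyperedge $e$ meets. Each of the $p_j-1$ divisions leading to $\mP_j$ increases $\sum_e(\nu_j(e)-1)$ by less than $\lambda_j$. Hence
\[
\sum_{Y\in\mP_j}d_S(Y)\le2\sum_e(\nu_j(e)-1)<2\lambda_jp_j.
\]
At least half of the parts therefore satisfy $d_S(Y)\le4\lambda_j$. Such a part has $|Y|\ge2^{-4\cdot2^j}|S|$. Indeed, this is clear when $|Y|>|S|/2$, and otherwise it holds because $Y$ is not weak. The parts are disjoint, so
\[
p_j\le2\cdot2^{4\cdot2^j}.
\]

\emph{The coloring.} Give each hyperedge one of $2q$ colors, independently and uniformly, and fix one color. For $Y\in\mP_j$, form a hypergraph whose vertices are the parts of $\mP_{j+1}$ inside $Y$, by restricting every hyperedge to $Y$ and contracting these parts. Say that $Y$ \emph{fails} if the hyperedges of the fixed color do not connect this hypergraph.

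Apply Lemma~\ref{lem:sample} with $\lambda=\lambda_j$ and $\rho=1/(2q)$, and sum over all $Y$ and $j$. The probability that some part fails is at most
\[
\sum_{j\ge0}p_{j+1}\,e^{-10\cdot2^j}\le2\sum_{j\ge0}\bigl(256\,e^{-10}\bigr)^{2^j}<\frac14.
\]
If no part fails, then induction from the singletons upward shows that every part, and finally $S$ itself, lies in one component of the color class.

By Markov's inequality, with probability at least $1/2$ at least $q$ of the $2q$ classes are connected. We repeat the coloring until this happens, and add all other hyperedges to one of these $q$ classes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

We show by induction on $|T|$ that a good $q$-coloring exists whenever all groups are $k$-element-connected and $\alpha\log|T|\le k$. There is nothing to prove if there is at most one terminal.

Apply Lemma~\ref{lem:reduction} until no two white vertices are adjacent. A good coloring of the reduced graph lifts to the original one, because each white vertex stands for a connected set of original white vertices. Regard each white vertex as a hyperedge on $T$, namely its set of neighbors. For $S\subseteq T$, let $d(S)$ be the number of hyperedges that meet both $S$ and $T\setminus S$. If $S$ separates a group, then $d(S)\ge k$.

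\medskip\noindent{\bf Finding a set to remove.}
Start with $S=T$. Apply Lemma~\ref{lem:hyper} to the hypergraph on $S$ formed by the hyperedges \emph{contained} in $S$. If it returns a weak set $Y$, replace $S$ by $Y$ and repeat.

A hyperedge counted by $d(Y)$ is either contained in $S$ or counted by $d(S)$. Therefore
\[
d(Y)\le d(S)+d_S(Y)<d(S)+\alpha\log(|S|/|Y|).
\]
These inequalities telescope. So the final set $S$ either equals $T$ or satisfies $d(S)<\alpha\log(|T|/|S|)\le k$. In both cases $S$ is a nonempty union of groups. For this set, Lemma~\ref{lem:hyper} colors the white vertices whose neighbors all lie in $S$, in such a way that $S$ is connected in each of the $q$ colors.

\medskip\noindent{\bf The smaller instance.}
Delete $S$ and the white vertices just colored. Add an edge between every two remaining white vertices that had a neighbor in $S$.

The remaining groups are still $k$-element-connected. To see this, take a path between two terminals outside $S$. If it avoids $S$, then it survives. Otherwise, consider the white vertex just before its first visit to $S$ and the one just after its last visit. Both survive, and they are joined by a new edge, which we use as a shortcut. The shortened path uses only white vertices of the original path, so disjointness is preserved.

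By induction the smaller instance has a good $q$-coloring. Combine it with the coloring of the deleted white vertices. The groups inside $S$ are connected in every color. A new edge whose ends have the same color can be replaced by a path through $S$ in that color. Hence the other groups are connected in every color as well.

There are at most $|T|$ rounds, each taking expected polynomial time. Choosing $q=\lfloor k/(40\log|T|)\rfloor$ proves the theorem. \qed

\subsection{Tightness}

The following example is a standard set cover construction; compare \cite{CS07}.

\begin{proposition}\label{prop:lower}
Let $s\ge2$ and let $k$ be a positive multiple of $s$. There is a simple graph with a single $k$-element-connected group $T$, where $|T|\le4^s$, that has fewer than $2k/s$ element-disjoint Steiner trees.
\end{proposition}
\begin{proof}
Take $2s-1$ classes of white vertices, each of size $k/s$. For every choice of $s$ classes, add a terminal adjacent to all vertices of these classes. Each terminal has $k$ neighbors, and any two white vertices have a common neighbor. So deleting fewer than $k$ white vertices leaves all terminals connected.

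A Steiner tree must meet at least $s$ classes. Otherwise it misses $s$ classes, and hence all neighbors of some terminal. There are fewer than $2k$ white vertices, and the bound follows.
\end{proof}

Since $2k/s\le4k/\log|T|$, Theorem~\ref{thm:general} is optimal up to a constant factor.

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
The first assertion follows from Theorem~\ref{thm:top}. If $\mG$ excludes no topological minor, then it contains a subdivision of every simple graph, because it is closed under subgraphs. It suffices to consider $k\ge2$. Take a subdivision in $\mG$ of the graph of Proposition~\ref{prop:lower} with $s=k$, and make the subdividing vertices white. This changes neither the element connectivity of $T$ nor the maximum size of a packing, which is less than two.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

We have determined, up to a constant factor, how many element-disjoint Steiner forests are guaranteed by $k$-element-connectivity, both in general graphs and in each subgraph-closed family that excludes a topological minor. Our constants are large, and for planar graphs the bound of \cite{CK14} is considerably better.

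The dependence on the excluded minor remains open. Theorem~\ref{thm:minor} loses a factor of $O(h\sqrt{\log h})$. In the graph of Proposition~\ref{prop:lower} the terminals form a vertex cover, so there is no $K_h$ minor for $h=4^s+2$. A loss of $\Omega(\log h)$ is therefore necessary. Is a loss of $O(\log h)$ sufficient? A positive answer cannot come from subgraphs of degree three alone. The graph $K_{h-2,n}$, with the $n$-vertex side as the group, has no $K_h$ minor. Yet for $n>3h$ it has no Steiner tree in which all non-terminals have degree at most three. One would have to combine the reduction of Section~\ref{sec:reduce} with the coloring argument of Section~\ref{sec:general}.

\end{document}
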